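\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title[Sparse Recovery with Bernoulli Matrices]{Sharp Thresholds for Robust Sparse Recovery with Bernoulli Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random $0/1$ matrices with few ones are cheap to store and arise naturally in nonnegative compressed sensing. For an $m\times n$ matrix with i.i.d.\ Bernoulli $p$ entries, the order of the number of measurements needed to recover all $s$-sparse vectors was known when $p$ is constant and when $p\lesssim 1/s$.

We determine it for every $p\le 1/2$. The $\ell_1$ robust nullspace property holds with high probability once $m\ge\max\{Ks\log\frac{en}{s},(1+\varepsilon)\frac{\log n}{p}\}$, where $K=K(\varepsilon)$. This proves a conjecture of Abdalla, including its sharp constant. The dependence on $\varepsilon$ cannot be removed: the best $K$ has logarithm of order $\varepsilon^{-1}\log(1/\varepsilon)$. We also establish the $\ell_q$ robust nullspace property for $1<q\le2$, with a matching lower bound when $m\le\sqrt n/\log n$. In particular, $p\gtrsim s^{-1/2}$ suffices for the $\ell_2$ property with the minimal order of measurements.
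\end{abstract}

\maketitle

\section{Introduction}
Compressed sensing \cite{CRT,Donoho} studies the reconstruction of an approximately $s$-sparse vector $x\in\R^n$ from $m\ll n$ noisy measurements $y=Ax+\xi$. When a bound $\|\xi\|\le\eta$ is available, the usual decoder is
\begin{equation}\label{BP}
\hat x=\arg\min_z\|z\|_1\quad\text{subject to}\quad\|Az-y\|\le\eta .
\end{equation}
Its success for all $x$ is governed by the robust nullspace property (NSP) of $A$. This property has an $\ell_q$ version for each $q\ge1$, which controls the error in the $\ell_q$ norm. Matrices with independent isotropic subgaussian rows satisfy it for $q\le2$ with $m=O(s\log\frac{en}{s})$, the minimal order \cite{FR}.

The classical proof uses the restricted isometry property (RIP), which is out of reach for sparse matrices with so few rows \cite{NN}. Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS} showed that lossless expanders satisfy an $\ell_1$ RIP instead, and hence the $\ell_1$ NSP. This route does not extend to $1<q<2$ with the minimal number of rows: Allen-Zhu, Gelashvili and Razenshteyn \cite{AGR} proved that the $\ell_q$ RIP needs about $s^q$ rows when $n$ is large. For $m$ proportional to $n$, Guruswami, Manohar and Mosheiff \cite{GMM} proved that kernels of random biregular sign matrices of large constant degree are well spread in $\ell_q$ for $q<2$, but not for $q=2$.

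\subsection{Bernoulli Measurements}
Motivated by the recovery of nonnegative signals, Kueng and Jung \cite{KJ} studied matrices with i.i.d.\ Bernoulli $p$ entries. They obtained the $\ell_2$ robust NSP from Mendelson's small ball method \cite{Mendelson}, and asked for the correct number of measurements as $p\to0$. Jeong, Li, Plan and Y{\i}lmaz \cite{JLPY} improved their condition to $m\gtrsim\frac sp\log\frac{en}{s}$. Both bounds have the minimal order only when $p$ is constant.

Abdalla \cite{Abdalla} treated the other end of the range. He showed that, for $p\le c/s$ and $m\ge C\frac{\log n}{p}$, the matrix describes a quasi-regular lossless expander and so has the $\ell_1$ robust NSP. He also observed that zero columns force $m\gtrsim\frac{\log n}{p}$. Lossless expansion is impossible when $p\gg1/s$. Nevertheless, he conjectured \cite[Conjecture 1]{Abdalla} that
\[
m\ge\max\Big\{C_1s\log\frac{en}{s},\ C_2\frac{\log n}{p}\Big\}
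\]
suffices for every $p\le\frac12$, and that any $C_2>1$ is admissible. We are not aware of an earlier proof of either assertion. We consider the following question, which contains both problems.

\medskip
(Q): Given $s$, $n$, $p$ and $q\in[1,2]$, how many rows does a Bernoulli $p$ matrix need in order to satisfy the $\ell_q$ robust nullspace property of order $s$?

\subsection{Main Results}
Throughout, $n\ge3$, $1\le s\le n$, $0<p\le\frac12$ and $1\le q\le2$. We write
\[
\omega:=s^{1-1/q},\qquad \tau_0:=\frac{\max\{1,sp\}^{1/q-1/2}}{(mp)^{1/q}}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $\varepsilon,\rho\in(0,1)$ and $K:=\exp\big(\frac{C_0\log(e/\varepsilon)}{\varepsilon\rho}\big)$. Let $A\in\{0,1\}^{m\times n}$ have i.i.d.\ Bernoulli $p$ entries, where
\begin{equation}\label{cond1}
m\ge\max\Big\{Ks\log\frac{en}{s},\ (1+\varepsilon)\frac{\log n}{p}\Big\}.
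\end{equation}
If $q>1$, assume also that
\begin{equation}\label{cond2}
m\ge K\,\frac{\omega\log n}{p\log\big(e+\frac1{\omega p}\big)}.
\end{equation}
Then, with probability at least $1-4n^{-\varepsilon/4}$, $A$ has the $\ell_q$ robust nullspace property of order $s$ with respect to the $\ell_q$ norm, with parameters $\rho$ and $\tau=K\tau_0$.
\end{theorem}

The case $q=1$ proves the conjecture for every $C_2>1$, with $C_1$ depending on $C_2$. It contains the main theorem of \cite{Abdalla}, including the value $\tau\sim\frac1{mp}$ for $p\le1/s$. (For a failure probability $n^{-a}$ with $a$ large, apply the theorem to a matrix with $n^{O(a)}$ columns and keep the first $n$.) For $q=2$, it is enough that
\[
m\gtrsim s\log\frac{en}{s}+\frac{\sqrt s\,\log n}{p},
\]
in place of $m\gtrsim\frac sp\log\frac{en}{s}$ in \cite{JLPY}.

The second theorem shows that these conditions are sharp. Set
\[
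m_q:=s\log\frac{en}{s}+\frac{\log n}{p}+\frac{\omega\log n}{p\log\big(e+\frac1{\omega p}\big)}.
\]

\begin{theorem}[Lower bounds]\label{thm:lower}
There are absolute constants $c,\varepsilon_0>0$ such that each of the following holds with probability tending to one as $n\to\infty$. The parameters $m,s,p,q$ may depend on $n$, while $\varepsilon$ and $\rho$ are fixed.
\begin{enumerate}
\item[(a)] If $p\le\varepsilon\le\frac12$ and $mp\le(1-\varepsilon)\log n$, then $A$ has a zero column.
\item[(b)] If $m\le\sqrt n/\log n$ and $m\le c\,m_q$, then $A$ fails the $\ell_q$ robust nullspace property of order $s$, for every norm and all parameters.
\item[(c)] Let $0<\varepsilon\le\varepsilon_0$, $0<\rho\le1$, $9\le s\le n^{\varepsilon/2}$, and
\[
K_0=\exp\Big(\frac{\log(1/\varepsilon)}{200\,\varepsilon\rho}\Big),\qquad m=\lceil K_0s\log n\rceil,\qquad p=(1+\varepsilon)\frac{\log n}{m}.
\]
Then there are $v\in\ker A$ and a set $S$ of size $s$ with $\|v_S\|_1>\rho\|v_{S^c}\|_1$.
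\end{enumerate}
\end{theorem}

Part (a) is the zero column obstruction of \cite{Abdalla}. Part (c) shows that $\log K$ in Theorem \ref{thm:main} has the right order in both $\varepsilon$ and $\rho$. With $\rho=1$, it shows that no single $C_1$ works for all $C_2>1$ in the conjecture, even for noiseless recovery. The order of $\tau$ is optimal as well (Remark \ref{rem:tau}). Thus (Q) is answered up to constants for $q=1$, and for $1<q\le2$ in the range $m\le\sqrt n/\log n$. We do not claim that \eqref{cond2} is necessary for larger $m$.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects notation and standard tools. Theorem \ref{thm:main} is proved in Section \ref{sec:upper} and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:app} treats the recovery of nonnegative signals when the noise level is unknown. The probabilistic lemmas of Section \ref{sec:upper} are proved in the Appendix.

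\section{Preliminaries \& Background}\label{sec:prelim}
The symbols $\lesssim,\gtrsim,\sim$ hide absolute constants, and $q'$ is the conjugate exponent of $q$. For $v\in\R^n$, the vector $v_S$ agrees with $v$ on $S$ and vanishes elsewhere, and $v_1^*\ge\dots\ge v_n^*$ are the sorted absolute values of the entries. We put $\sigma_s(v)_1=\sum_{j>s}v_j^*$ and write $\mathbf 1_U$ for the indicator vector of a set $U$. We use two sorted $\ell_1$ norms, the second of which is familiar from the analysis of the Slope estimator \cite{BLT}:
\[
N_1(v):=\sum_{j=1}^nv_j^*\log\frac{en}{j},\qquad N_{1/2}(v):=\sum_{j=1}^nv_j^*\sqrt{\log\frac{en}{j}} .
\]
The function $t\log\frac{en}{t}$ increases on $[1,n]$, and at integers it bounds $\log\binom nt$. Finally, let
\[
g(t):=\cosh t-1,\qquad G(y):=\sum_ig(y_i).
\]
The power series of $g$ gives $g(t)\le\frac12t^2e^{|t|}$, and $g(\theta t)\le\theta^2g(t)$ for $0\le\theta\le1$.

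\begin{definition}[\cite{FR}]
A matrix $A\in\R^{m\times n}$ has the $\ell_q$ robust nullspace property of order $s$ with respect to a norm $\|\cdot\|$, with parameters $\rho\in(0,1)$ and $\tau>0$, if
\[
\|v_S\|_q\le\frac{\rho}{s^{1-1/q}}\|v_{S^c}\|_1+\tau\|Av\|\qquad\text{for all $v\in\R^n$ and $|S|\le s$.}
\]
\end{definition}

\begin{proposition}[{\cite[Theorems 4.25 and 10.11]{FR}}]\label{prop:FR}
Under this property, every solution of \eqref{BP} satisfies $\|\hat x-x\|_q\le C_\rho(\sigma_s(x)_1/\omega+\tau\eta)$. If \eqref{BP} with $\eta=0$ recovers all $2t$-sparse vectors, then $m\ge\frac{t}{\log9}\log\frac{n}{4t}$.
\end{proposition}

We need two further standard results. The first combines symmetrisation \cite[Lemma 2.3.1]{VW} with the contraction principle \cite[Theorem 4.12]{LT}.

\begin{proposition}\label{prop:contr}
Let $X_1,\dots,X_M$ be independent, bounded, symmetric random vectors in $\R^n$. Let $T\subset\R^n$ be bounded, and let $F:\R_+\to\R_+$ be convex and nondecreasing. Then
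\[
\E F\Big(\sup_{v\in T}\Big|\sum_i\big(|\langle X_i,v\rangle|-\E|\langle X_i,v\rangle|\big)\Big|\Big)\le\E F\Big(4\sup_{v\in T}\Big|\sum_i\langle X_i,v\rangle\Big|\Big).
\]
\end{proposition}

\begin{proposition}[Matrix Chernoff bound \cite{Tropp}]\label{prop:chernoff}
Let $Q$ be a sum of independent positive semidefinite $m\times m$ matrices of norm at most $L$, and let $\mu=\lambda_{\min}(\E Q)$. Then $\Prob(\lambda_{\min}(Q)\le\mu/2)\le me^{-\mu/(8L)}$.
\end{proposition}

\section{Beyond lossless expansion}\label{sec:upper}
A Bernoulli matrix expands on sets of size up to a small multiple of $1/p$, and no further. We therefore split a vector into a head, made of that many of its largest entries, and a tail. The head is detected by rows that meet only one of the leading columns. Such rows underlie the expander arguments of \cite{BGIKS,Abdalla} and the treatment of compressible vectors by Basak and Rudelson \cite{BR}. Here we assemble them into a test vector and use cancellation to control its interaction with all the other columns. The tail is detected by comparing an $\ell_1$ norm with its mean. This step uses symmetrisation and contraction, as the small ball method does, but needs no uniform small ball estimate.

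\subsection{Symmetrisation and parameters}
Assume the hypotheses of Theorem \ref{thm:main}. For a large absolute constant $C_*$, set
\[
\alpha:=\frac{\varepsilon}{64\log(e/\varepsilon)},\qquad\Lambda:=\frac{C_*}{\alpha\rho},\qquad\delta:=e^{-4\Lambda},\qquad K=e^{8\Lambda},
\]
so that $C_0=512C_*$. No implicit constant below depends on $C_*$.

Let $M=\lfloor m/2\rfloor$, and define the $M\times n$ matrix $B$ by $B_{ij}=A_{2i-1,j}-A_{2i,j}$. Its entries are independent, symmetric, take values in $\{0,\pm1\}$, and are nonzero with probability $\bar p:=2p(1-p)$. Denote its columns by $b_j$ and put $d:=M\bar p$. Since $m\ge K\log(en)$, we have
\begin{equation}\label{basic}
\|Bv\|_q\le2\|Av\|_q,\qquad M\ge\frac m3,\qquad d\ge\frac{mp}{4},\qquad d\ge\Big(1+\frac\varepsilon2\Big)\log n .
\end{equation}
To check the last inequality, note that $K\ge64/\varepsilon$. If $p\le\varepsilon/8$, then
\[
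d\ge(m-1)p(1-p)\ge(1-\varepsilon/8)^2(1+\varepsilon)\log n\ge(1+\varepsilon/2)\log n.
\]
Otherwise $d\ge mp/4\ge2\log n$. In particular, $\log(en)\le2d$.

Let $k=2^R$ be the largest power of two not exceeding $\min\{s,\max(1,\delta/\bar p)\}$. Either $k=1$ or $k\bar p\le\delta$, and hence
\begin{equation}\label{kfacts}
k\bar p\le1,\qquad k\log(en)\le2\delta M,\qquad k\bar p\ge\delta/2\ \text{ if }s\ge2k .
\end{equation}
The \emph{head} $H=H(v)$ of $v$ is the set of indices of its $\min\{s,2k-1\}$ largest entries in absolute value.

\subsection{The head}
For $J\subset[n]$, let $\mathrm{col}(J)$ be the number of nonzero entries of the column submatrix $B_J$ minus its number of nonzero rows. Near the threshold $d=\log n$ the columns are far from regular, but the following weaker statement survives.

\begin{lemma}\label{lem:exp}
With probability at least $1-2n^{-\varepsilon/4}$, every column of $B$ has between $\alpha d$ and $6d$ nonzero entries, and $\mathrm{col}(J)\le\alpha d|J|/8$ whenever $|J|\le k$.
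\end{lemma}

Fix an ordering of $[n]$ and signs $\sigma\in\{\pm1\}^n$. Let $J_0$ contain the first index. For $r\ge1$, let $J_r$ contain the indices in positions $2^{r-1}+1,\dots,\min\{2^r,n\}$. Put $I_r=J_0\cup\dots\cup J_r$. Let $U_r$ be the set of rows that have exactly one nonzero entry in the columns $I_r$, this entry lying in $J_r$. Define
\[
z_r:=(B\sigma_{J_r})_{U_r},\qquad V_t:=\mathrm{span}\{z_0,\dots,z_{t-1}\}.
\]
The sets $U_r$ are disjoint, $z_r$ takes the values $\pm1$ on $U_r$, and $V_t$ depends only on the columns in $I_{t-1}$.

\begin{lemma}\label{lem:cross}
With probability at least $1-1/n$, for all orderings, all signs, all $t\ge1$ with $\nu:=2^{t-1}<n$, and all $y\in V_t$,
\[
\sum_{j\in J_t}|\langle y,b_j\rangle|\le20\nu\Big(\log\frac{en}{\nu}+\sqrt{\bar p\,G(y)\log\frac{en}{\nu}}\Big).
\]
\end{lemma}

The two lemmas combine deterministically.

\begin{proposition}\label{prop:head}
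On the events of Lemmas \ref{lem:exp} and \ref{lem:cross}, for all $v\in\R^n$, $q\in[1,2]$, $\lambda>0$ and $\kappa\ge k$,
\[
\alpha\|v_H\|_q\lesssim\frac{\|Bv\|_q}{d^{1/q}}+\frac{N_1(v)}{\lambda d}+\Gamma\,\frac{N_{1/2}(v)}{\sqrt M},\qquad\Gamma:=e^\lambda+\kappa^{1/q-1/2}\exp\big(\lambda\kappa^{-1/q'}\big).
\]
\end{proposition}

\begin{proof}
Order the indices by decreasing $|v_j|$, and choose signs with $\sigma_jv_j=|v_j|$. At most $2\,\mathrm{col}(I_r)$ nonzero entries of $B_{I_r}$ share their row with another one. Since $|I_r|=2^r$ and $|J_r|\ge2^{r-1}$ for $r\le R$, Lemma \ref{lem:exp} gives
\begin{equation}\label{Ur}
\tfrac14\alpha d\,2^r\le|U_r|\le6d\,2^r\qquad(0\le r\le R).
\end{equation}

Give the point $r\in\{0,\dots,R\}$ the mass $2^r$. We have $\|v_H\|_q^q\le\sum_{r\le R}2^r(v^*_{2^r})^q$. By duality there is $u=(u_r)\ge0$, of weighted $\ell_{q'}$ norm $\lambda$, such that
\[
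\sum_{r\le R}2^ru_rv^*_{2^r}\ge\lambda\|v_H\|_q.
\]
Our test vector is $y:=\sum_{r\le R}u_rz_r$. By \eqref{Ur}, $\|y\|_{q'}\le(6d)^{1/q'}\lambda$.

Next we bound $G(y)$. Let $i\ge1$ be an integer. If $2i\ge q'$, then $\sum_r2^ru_r^{2i}\le\lambda^{2i}$, because all masses are at least one. If $2i<q'$, H\"older's inequality gives $\sum_r2^ru_r^{2i}\le2\kappa(\lambda\kappa^{-1/q'})^{2i}$, because the total mass is at most $2\kappa$. Summing the series of $g$,
\begin{equation}\label{Gy}
G(y)\le6d\big(g(\lambda)+2\kappa\, g(\lambda\kappa^{-1/q'})\big)\le6d\lambda^2\Gamma^2 .
\end{equation}

Now expand
\[
\langle y,Bv\rangle=\sum_{r\le R}\sum_t\sum_{j\in J_t}u_rv_j\langle z_r,b_j\rangle .
\]
The terms with $t<r$ vanish, since the rows in $U_r$ are zero on $I_{r-1}$. The terms with $t=r$ sum to at least
\[
\sum_{r\le R}u_r|U_r|v^*_{2^r}\ge\tfrac14\alpha d\lambda\|v_H\|_q.
\]
For the terms with $t>r$, apply Lemma \ref{lem:cross} to $y^{(t)}=\sum_{r<t,\,r\le R}u_rz_r\in V_t$. We have $G(y^{(t)})\le G(y)$, and $|v_j|\le v_\nu^*$ on $J_t$. The total absolute value of these terms is therefore at most
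\[
20\sum_{\nu=1,2,4,\dots}\nu v_\nu^*\Big(\log\frac{en}{\nu}+\sqrt{\bar pG(y)\log\frac{en}{\nu}}\Big)\le40\Big(N_1(v)+\sqrt{\bar pG(y)}\,N_{1/2}(v)\Big).
\]
Here we used $\sum_{\nu=1,2,4,\dots}\nu c_\nu\le2\sum_jc_j$ for nonincreasing $c_j\ge0$. To conclude, bound $\langle y,Bv\rangle$ by $\|y\|_{q'}\|Bv\|_q$, insert \eqref{Gy}, and divide by $\lambda d$.
\end{proof}

\subsection{The tail and the proof of the main theorem}

\begin{lemma}\label{lem:tail}
With probability at least $1-1/n$, for all $v\in\R^n$,
\[
\tfrac12d\sqrt k\,\|v_{H^c}\|_2\le\|Bv\|_1+24\sqrt d\,N_{1/2}(v).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the events of the three lemmas. Fix $v$. It suffices to treat the set $S\supset H$ of its $s$ largest entries. Put
\[
W:=\frac{N_{1/2}(v)}{\sqrt{\delta M}},\qquad Z:=\frac{\|v\|_1}{\sqrt s},
\]
and note that $s^{1/q-1/2}Z=\|v\|_1/\omega$.

\medskip
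\textbf{Step 1: the head.} We claim that
\begin{equation}\label{step1}
\alpha\|v_H\|_q\lesssim\frac{\|Bv\|_q}{d^{1/q}}+\frac{\|v\|_1}{\Lambda\omega}+e^{-\Lambda}s^{1/q-1/2}\,W .
\end{equation}
Apply Proposition \ref{prop:head} with $\kappa=s$ and $\lambda=\Lambda\omega\log n/d$. Then
\[
\frac{N_1(v)}{\lambda d}\le\frac{2\|v\|_1}{\Lambda\omega},\qquad\Gamma\le e^\lambda+s^{1/q-1/2}e^\Lambda.
\]
As $e^\Lambda\sqrt\delta=e^{-\Lambda}$, this proves \eqref{step1} when $\lambda\le\Lambda$, which is always the case for $q=1$.

If $\lambda>\Lambda$, then \eqref{cond2} and \eqref{basic} give $\log(e+\frac1{\omega p})\ge\frac{K\lambda}{4\Lambda}\ge8\lambda$. Hence $\omega p\le e^{-7\lambda}$, and
\[
e^{2\lambda}\frac{\omega^2\log(en)}{M}\le2e^{2\lambda}\,\omega\bar p\,\frac\lambda\Lambda\le4\lambda e^{-5\lambda}\le\Lambda^{-2}.
\]
Since $N_{1/2}(v)\le\sqrt{\log(en)}\,\|v\|_1$, we get $e^\lambda N_{1/2}(v)/\sqrt M\le\|v\|_1/(\Lambda\omega)$, and \eqref{step1} holds again.

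\medskip
\textbf{Step 2: the case $s<2k$.} Here $S=H$, and $W\le2Z$ by \eqref{kfacts}. Thus \eqref{step1} and \eqref{basic} imply
\begin{equation}\label{goal}
\|v_S\|_q\lesssim\frac1{\alpha\Lambda}\,\frac{\|v\|_1}{\omega}+\alpha^{-2}e^{2\Lambda}\,\tau_0\|Av\|_q .
\end{equation}

\medskip
\textbf{Step 3: the case $s\ge2k$.} We prove \eqref{goal} in this case too. Set
\[
X:=\frac{\|v_H\|_1}{\sqrt k},\qquad Y:=\|v_{H^c}\|_2,\qquad\mathcal E:=\frac{\|Bv\|_1}{d\sqrt k}.
\]
Split $N_{1/2}(v)$ over $H$, $S\setminus H$ and $S^c$. On the middle part use the Cauchy--Schwarz inequality and $\sum_{j\le s}\log\frac{en}{j}\le2s\log\frac{en}{s}$. This gives
\[
N_{1/2}(v)\le\sqrt{k\log(en)}\,X+\sqrt{2s\log(en/s)}\,(Y+Z).
\]
By \eqref{kfacts}, \eqref{cond1} and $K\delta=e^{4\Lambda}$,
\begin{equation}\label{loop1}
W\lesssim X+e^{-2\Lambda}(Y+Z).
\end{equation}
Since $k\bar p\ge\delta/2$, we have $N_{1/2}(v)\le\sqrt{2dk}\,W$. Lemma \ref{lem:tail} therefore gives
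\begin{equation}\label{loop2}
Y\lesssim\mathcal E+W.
\end{equation}
Moreover, $N_1(v)\le\sqrt{2d}\,N_{1/2}(v)\le2d\sqrt k\,W$. Proposition \ref{prop:head}, now with exponent $1$, $\kappa=k$ and $\lambda=\Lambda$, gives
\begin{equation}\label{loop3}
\alpha X\lesssim\mathcal E+(\Lambda^{-1}+e^{-\Lambda})W .
\end{equation}
Insert \eqref{loop2} and \eqref{loop3} into \eqref{loop1}. Because $\alpha\Lambda\ge C_*$, the coefficient of $W$ on the right is at most $\frac12$ when $C_*$ is large. Hence
\begin{equation}\label{closed}
W+Y\lesssim\alpha^{-1}\mathcal E+e^{-2\Lambda}Z .
\end{equation}
By H\"older's inequality and $k\bar p\ge\delta/2$,
\[
s^{1/q-1/2}\mathcal E\le\sqrt{2/\delta}\;(s\bar p)^{1/q-1/2}d^{-1/q}\|Bv\|_q\lesssim e^{2\Lambda}\tau_0\|Av\|_q .
\]
Now \eqref{goal} follows from $\|v_S\|_q\le\|v_H\|_q+s^{1/q-1/2}Y$, \eqref{step1} and \eqref{closed}.

\medskip
\textbf{Step 4: conclusion.} Recall that $\alpha\Lambda=C_*/\rho$ and $\alpha^{-1}\le\Lambda$. For $C_*$ large, \eqref{goal} yields
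\[
\|v_S\|_q\le\frac{\rho}{2\omega}\|v\|_1+\frac K2\tau_0\|Av\|_q.
\]
Substitute $\|v\|_1\le\omega\|v_S\|_q+\|v_{S^c}\|_1$ and rearrange.
\end{proof}

\section{Lower Bounds \& Phase Transition}\label{sec:lower}
Parts (b) and (c) of Theorem \ref{thm:lower} come from one mechanism. Among many random columns, some meet a given set of rows $U$ unusually often. Their average, minus the average of all columns, is close to a multiple of $\mathbf 1_U$. A column with few ones can therefore be imitated by the others at a small $\ell_1$ cost. The next lemma makes this exact, by a sampling argument in the spirit of Maurey's empirical method.

\begin{lemma}\label{lem:rep}
Let $A'$ be an $m\times N$ Bernoulli $p$ matrix. Fix $U\subset[m]$ of size $u\ge1$ and an integer $r$ with $2up\le r\le u$. Put $\pi_0=(up/(er))^r$. With probability at least
\[
1-me^{-Np/(16m)}-\frac{9(r+mp)}{\pi_0Np},
\]
there is $w\in\R^N$ with $A'w=\mathbf 1_U$ and $\|w\|_1\le8u/r$.
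\end{lemma}

\begin{proof}
Let $a$ have the law of the columns $a_j$ of $A'$, and let $\pi$ be the probability that $\sum_{i\in U}a(i)=r$. Then $\pi\ge(up/r)^re^{-2up}\ge\pi_0$. The function
\[
f(a):=\pi^{-1}\mathbf 1\Big\{\sum_{i\in U}a(i)=r\Big\}-1
\]
satisfies $\E|f|\le2$ and $\E f^2\le1/\pi$, as well as
\[
\E f(a)a=\Big(\frac ru-p\Big)\mathbf 1_U,\qquad\E f(a)^2\|a\|_2^2\le\frac{2(r+mp)}{\pi}.
\]
Put $w^0_j=f(a_j)/N$ and $h=(\frac ru-p)\mathbf 1_U-A'w^0$. By the inequalities of Chebyshev and Markov,
\[
\Prob(\|w^0\|_1>3)\le\frac1{\pi N},\qquad\Prob\Big(\|h\|_2^2>\frac p4\Big)\le\frac{8(r+mp)}{\pi Np}.
\]
Since $\E aa^T\succeq\frac p2I$ and $\|a\|_2^2\le m$, Proposition \ref{prop:chernoff} gives $A'A'^T\succeq\frac{Np}4I$ outside an event of probability $me^{-Np/(16m)}$. Outside these three bad events, the least norm solution of $A'w^1=h$ satisfies
\[
\|w^1\|_1\le\sqrt N\|w^1\|_2\le2\|h\|_2/\sqrt p\le1.
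\]
Take $w=(w^0+w^1)/(\frac ru-p)$, and use $\frac ru-p\ge\frac r{2u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Throughout, $n$ is large. We use $1-p\ge e^{-p(1+p)}$ for $p\le\frac12$.

\medskip
\textbf{Part (a).} The probability that no column vanishes is at most $\exp(-n(1-p)^m)\le\exp(-n^{\varepsilon^2})$.

\medskip
\textbf{Part (b).} The nullspace property implies exact recovery of $s$-sparse vectors. This forces $s\le m\le\sqrt n$. It also forces the columns to be distinct, so $m\ge\log_2n$. Together with Proposition \ref{prop:FR}, these facts give $m\ge c_0s\log(en)$ for an absolute $c_0>0$. We may therefore assume this inequality. By (a) with $\varepsilon=\frac12$, we may also assume $mp\ge\frac12\log n$. For small $c$, the first two terms of $c\,m_q$ are then at most $m/3$ each, and so
\begin{equation}\label{small}
mp\le\frac{3c\,\omega\log n}{\log(e+\frac1{\omega p})}.
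\end{equation}
This gives $\omega\ge1/(6c)$ and, as $\omega^2\le s$, also $\omega p\le3c/c_0$. Take $c$ so small that $\omega\ge8$ and $\omega p\le1$.

Condition on the first column of $A$, and let $U$ be its support. With probability tending to one, $1\le u=|U|\le2mp$. Put $r=\lceil8u/\omega\rceil$, so that $2up\le r\le u$. If $r=1$, then $\pi_0\ge p/e\ge1/(em)\ge n^{-1/2}$. If $r\ge2$, then $r\le16u/\omega$, and \eqref{small} gives
\[
\log\frac1{\pi_0}\le\frac{32mp}{\omega}\log\frac{16e}{\omega p}\le480c\log n\le\frac12\log n
\]
for small $c$. Apply Lemma \ref{lem:rep} to the other $N=n-1$ columns. Its failure probability is at most $me^{-N/(16m^2)}+27m\sqrt n/N=o(1)$. We obtain $v=(1,-w)\in\ker A$ with $\|w\|_1\le\omega$. For $S=\{1\}$, the nullspace property would give $1\le\rho\|w\|_1/\omega\le\rho$, which is impossible.

\medskip
\textbf{Part (c).} Put $\gamma=4\varepsilon/\log(1/\varepsilon)$ and $D=\lceil\gamma\log n\rceil$. Choose $\varepsilon_0$ so small that $2\gamma\le\varepsilon$ and $K_0\ge\max\{10e,2/(\varepsilon\rho)\}$. Then
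\[
K_0^{-1}\le sp\le\varepsilon\rho,\qquad sD\le m/2,\qquad\frac{mp}{2D}\ge\frac1\varepsilon,\qquad m\le n^\varepsilon.
\]
Given at most $m/2$ forbidden rows, a column has exactly $D$ ones, none in a forbidden row, with probability at least
\[
\Big(\frac{mp}{2D}\Big)^D(1-p)^m\ge n^{4\varepsilon}\,n^{-(1+\varepsilon)^2}\ge n^{\varepsilon-1}.
\]
Split the first $\lfloor n/2\rfloor$ columns into $s$ groups of size at least $n/(3s)$, and expose the groups one at a time. With probability at least $1-s\exp(-n^{\varepsilon/2}/3)$, we find a set $S$ of $s$ columns whose supports are disjoint and have size $D$. Their sum is $\mathbf 1_U$, with $u=|U|=sD$.

Let $r=\lceil9\rho D\rceil$. Then $2up\le r\le u$ and $r\le10\rho D$. Hence
\[
\log\frac1{\pi_0}\le10\rho D\log(10eK_0)\le20\rho D\log K_0=\Big(\frac25+o(1)\Big)\log n .
\]
Lemma \ref{lem:rep}, applied to the remaining columns, fails with probability $o(1)$. It provides $w$, supported on those columns, with $Aw=\mathbf 1_U$ and $\|w\|_1\le\frac{8s}{9\rho}$. The vector $v=\mathbf 1_S-w$ has the required properties.
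\end{proof}

\begin{remark}\label{rem:tau}
Suppose that the $\ell_q$ robust nullspace property with respect to the $\ell_q$ norm holds with parameter $\tau$ with probability at least $\frac12$. Then $\tau\ge\tau_0/2$. Indeed, let $v$ consist of independent random signs on $[s]$ and zeros elsewhere, and let $Q$ be binomial with parameters $s$ and $p$. Then
\[
s/2\le\tau^q\,\E\|Av\|_q^q\le\tau^qm\,\E Q^{q/2}\le\tau^qm\min\{sp,(sp)^{q/2}\}=s(\tau/\tau_0)^q.
\]
\end{remark}

We can now read off the smallest density $p^*_q$ at which $m=Cs\log\frac{en}{s}$ rows suffice, where $C$ is a large constant. Solving $m_q\lesssim m$ for $p$ gives
\[
p_q^*\asymp\begin{cases}
\dfrac{\log n}{s\log(en/s)}, & q=1,\\[3mm]
\dfrac1{s^{1/q}\log(es)}, & 1<q<2,\\[3mm]
s^{-1/2}, & q=2.
\end{cases}
\]
The first line holds for all $s$. The other two hold for $s\le n^\beta$ with fixed $\beta<\frac12$. The constants depend on $q$ and $C$, and $n$ is large.

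Theorem \ref{thm:main} also allows $\varepsilon$ to tend to zero. If $m\ge n^\beta s$ for some fixed $\beta>0$, the choice $\varepsilon=\frac{2C_0}{\beta\rho}\frac{\log\log n}{\log n}$ gives $K\le n^{\beta/2}$. In that range, the $\ell_1$ property holds with high probability as soon as $mp\ge\log n+\frac{2C_0}{\beta\rho}\log\log n$.

\section{Applications in nonnegative compressed sensing}\label{sec:app}
Kueng and Jung \cite{KJ} observed that, for nonnegative signals and Bernoulli measurements, one may drop both the $\ell_1$ objective and the knowledge of the noise level. Abdalla \cite{Abdalla} carried this over to $p\lesssim1/s$, with the error measured in $\ell_1$. Their argument now applies under the hypotheses of Theorem \ref{thm:main}.

\begin{theorem}
Assume the hypotheses of Theorem \ref{thm:main} with $\rho=\alpha/12$, where $\alpha=\varepsilon/(64\log(e/\varepsilon))$. With probability at least $1-6n^{-\varepsilon/4}$, for all $x\ge0$ and all $\xi\in\R^m$, every minimiser $\hat x$ of $\|Az-(Ax+\xi)\|_q$ over $z\ge0$ satisfies
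\[
\|\hat x-x\|_q\le C_\varepsilon\Big(\frac{\sigma_s(x)_1}{s^{1-1/q}}+\frac{(sp)^{1/q-1/2}+(sp)^{1/q-1}}{(mp)^{1/q}}\,\|\xi\|_q\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{degree} in the Appendix, all column sums $\Delta_j$ of $A$ lie in $[\alpha mp,6mp]$ with probability at least $1-2n^{-\varepsilon/4}$. Assume this and the conclusion of Theorem \ref{thm:main}. Let $v=\hat x-x$, so that $\|Av\|_q\le2\|\xi\|_q$. Let $S$ index the $s$ largest entries of $x$. Nonnegativity gives $|v_j|\le v_j+2x_j$, and we have $\sum_j\Delta_jv_j=\sum_i(Av)_i$. Therefore
\[
\alpha mp\,\|v_{S^c}\|_1\le\|Av\|_1+6mp\big(\|v_S\|_1+2\sigma_s(x)_1\big).
\]
The nullspace property gives $\|v_S\|_1\le\frac\alpha{12}\|v_{S^c}\|_1+\omega\tau\|Av\|_q$. Combining the two inequalities,
\[
\alpha\|v\|_1\lesssim\sigma_s(x)_1+\omega\tau\|Av\|_q+\frac{m^{1-1/q}}{mp}\|Av\|_q .
\]
If $T$ indexes the $s$ largest entries of $v$, then $\|v_{T^c}\|_q\le\|v\|_1/\omega$. The nullspace property on $T$ now yields $\|v\|_q\le2\|v\|_1/\omega+\tau\|Av\|_q$, and the claim follows.
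\end{proof}

\section{Conclusion}
At every density $p\le\frac12$, a Bernoulli matrix supports robust $\ell_1$ recovery once the number of rows is a large multiple of $s\log\frac{en}{s}$ and exceeds the zero column threshold by a factor $1+\varepsilon$. Columns with few ones determine how large the multiple must be. For $q>1$ a third condition appears, which is necessary when $m\le\sqrt n/\log n$. The optimal condition for $q>1$ and larger $m$ is not determined here, and the results of \cite{GMM} suggest that it is weaker when $m$ is proportional to $n$.

\section{Appendix}
We keep the notation of Section \ref{sec:upper}.

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Let $Q$ be binomial with mean $\mu\ge(1+\frac\varepsilon2)\log n$. Our choice of $\alpha$ gives $\alpha\log(e/\alpha)\le\varepsilon/8$. By Chernoff's bounds,
\begin{equation}\label{degree}
\begin{split}
\Prob(Q\le\alpha\mu)&\le e^{-\mu(1-\alpha\log(e/\alpha))}\le n^{-1-\varepsilon/4},\\
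\Prob(Q\ge6\mu)&\le2^{-6\mu}\le n^{-4}.
\end{split}
\end{equation}
Hence the degree bounds fail with probability at most $n^{-\varepsilon/4}+n^{-3}$.

Singletons have $\mathrm{col}(J)=0$, so let $2\le t=|J|\le k$. Put $\theta=32/\alpha$. Then $t\bar pe^\theta\le\delta e^\theta\le1$, provided $C_*\ge8$. Each row contributes $(Q'-1)_+$ to $\mathrm{col}(J)$, where $Q'$ is binomial with parameters $t$ and $\bar p$, and
\[
\E e^{\theta(Q'-1)_+}\le1+\sum_{i\ge2}\frac{(t\bar p)^i}{i!}e^{\theta(i-1)}\le1+t\bar p .
\]
Thus $\E e^{\theta\,\mathrm{col}(J)}\le e^{td}$, and $\Prob(\mathrm{col}(J)>\alpha dt/8)\le e^{-3td}\le n^{-3t}$. The union bound over all $J$ costs at most $\sum_{t\ge2}n^{-2t}\le n^{-3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cross}]
Fix $t$ and put $h=\nu\log\frac{en}{\nu}\ge\max\{\nu,\log n\}$. The assertion depends on the ordering and the signs only through $J_0,\dots,J_t$ and the signs on $I_{t-1}$. We have $|I_{t-1}|=\nu$ and $|J_t|\le\nu$. There are at most $e^{2h}$ choices for these two sets, at most $\prod_{r=1}^{t-1}2^{2^r}\le4^\nu$ choices for the chain $I_0\subset\dots\subset I_{t-1}$, and $2^\nu$ choices of signs.

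Fix one choice and condition on the columns in $I_{t-1}$. This determines $V_t$ and the symmetric convex body
\[
\mathcal K=\{y\in V_t:\ \nu\bar p\,G(y)\le h\}.
\]
Since $\dim V_t\le t\le\nu$, the body $\mathcal K$ has a $\frac12$-net of size at most $5^\nu$ in the norm that it defines. The columns in $J_t$ are independent of the conditioning, and
\[
\E e^{|\langle y,b_j\rangle|}\le2\prod_i\big(1+\bar p\,g(y_i)\big)\le2e^{\bar pG(y)}.
\]
For fixed $y\in\mathcal K$, the seminorm $\Psi(y)=\sum_{j\in J_t}|\langle y,b_j\rangle|$ therefore exceeds $10h$ with probability at most $2^\nu e^{-9h}$. The union bound over all choices and all net points costs at most $80^\nu e^{-7h}\le e^{-2h}\le n^{-2}$. There are at most $n$ values of $t$.

On the resulting event, $\sup_{\mathcal K}\Psi\le10h+\frac12\sup_{\mathcal K}\Psi$, so $\Psi\le20h$ on $\mathcal K$. For a nonzero $y\in V_t$, put $\theta=\min\{1,\sqrt{h/(\nu\bar pG(y))}\}$. Then $\theta y\in\mathcal K$, and
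\[
\Psi(y)\le20h/\theta\le20\big(h+\sqrt{h\nu\bar p\,G(y)}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
We first bound the mean from below. Fix $v$ with $v_{H^c}\ne0$, and let $w_j=\min\{|v_j|,v_k^*\}$. As $|H|\ge k$, we have $\|w\|_2\ge\|v_{H^c}\|_2$. Also $\|w\|_\infty^2\le\|w\|_2^2/k$. Since $k\bar p\le1$, the variable $Q=\sum_jB_{1j}^2w_j^2$ satisfies
\[
\E Q=\bar p\|w\|_2^2,\qquad\E Q^2\le\bar p^2\|w\|_2^4+\bar p\|w\|_4^4\le\frac{2\bar p}{k}\|w\|_2^4 .
\]
Khintchine's inequality, with its optimal constant $1/\sqrt2$, and H\"older's inequality give
\begin{equation}\label{mean}
\E\|Bv\|_1\ge\frac M{\sqrt2}\,\E\sqrt Q\ge\frac M{\sqrt2}\,\frac{(\E Q)^{3/2}}{(\E Q^2)^{1/2}}\ge\frac12d\sqrt k\,\|v_{H^c}\|_2 .
\end{equation}

It remains to control
\[
\mathcal D:=\sup_{N_{1/2}(v)\le1}\big|\|Bv\|_1-\E\|Bv\|_1\big|.
\]
Let $\zeta\in\R^n$ be the sum of the rows of $B$. Write $L_t=\log\frac{en}{t}$, and let
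\[
\Xi:=\max_{t\le n}\frac{\zeta_1^*+\dots+\zeta_t^*}{t\sqrt{dL_t}}.
\]
Since $t\sqrt{L_t}\le\sum_{j\le t}\sqrt{L_j}$, summation by parts gives $|\langle\zeta,v\rangle|\le\sqrt d\,\Xi\,N_{1/2}(v)$.

For $\theta=\sqrt{L_t/d}\le\sqrt2$, we have $g(\theta)\le\theta^2$, and so $\E e^{\theta|\zeta_j|}\le2e^{dg(\theta)}\le2e^{L_t}$. The $\zeta_j$ are independent. For $a\ge3$, a union bound over the sets of each size $t$ gives
\[
\Prob(\Xi>a)\le\sum_{t=1}^n\binom nt2^te^{(1-a)tL_t}\le\sum_{t=1}^ne^{(3-a)tL_t}\le n^{4-a}.
\]
Apply Proposition \ref{prop:contr} to the rows of $B$, with $F(x)=\big(\frac{x}{4\sqrt d}-5\big)_+$. We obtain
\[
\Prob(\mathcal D\ge24\sqrt d)\le\E F(\mathcal D)\le\E(\Xi-5)_+\le\int_5^\infty n^{4-a}\,da\le\frac1n .
\]
Together with \eqref{mean} and homogeneity, this proves the lemma.
\end{proof}

\end{document}
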